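# Short proofs of the De Thélin–Dinh theorems on automorphisms of compact Kähler manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f$ be an automorphism of a compact Kähler manifold with simple action on cohomology. De Thélin and Dinh proved that its main Green currents are woven, and laminar in bidegree $(1,1)$, and that its Green measure is the unique measure of maximal entropy. We give short proofs of both theorems. Uniqueness follows from a weighted version of Gromov's volume bound and a finite-dimensional recursion. No Lyapunov exponents, Pesin theory or symbolic dynamics are used. The woven structure follows from the first Morse inequality for distance functions.

## 1. Introduction

### Setting and statements

Let $(X,\omega)$ be a compact Kähler manifold of dimension $k$, and let $f$ be a holomorphic automorphism of $X$. Assume that $f$ has *simple action on cohomology*: $f^*$ has exactly one eigenvalue of maximal modulus on $H^*(X,\mathbb C)$, and this eigenvalue is simple.

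This eigenvalue is a dynamical degree $D=d_s>1$, and it occurs on $H^{s,s}$, where $0<s<k$. By Poincaré duality, $f_*=(f^{-1})^*$ has the same spectrum, with $D$ occurring on $H^{k-s,k-s}$. Fix $\delta\in(1,D)$ larger than the moduli of all the other eigenvalues.

"Positive" means strongly positive. The mass of a positive $(p,p)$-current $T$ is $\|T\|=\langle T,\omega^{k-p}\rangle$. If $T$ is closed, its class is $\{T\}$.

The Green currents and the Green measure were constructed by Dinh and Sibony [DS1, DS2]. We use the following facts, all of which are also inputs to the original proof.

* **(G1)** The *main Green currents* $T^+=\lim D^{-n}f^{n*}\omega^s$ and $T^-=\lim D^{-n}f^n_*\omega^{k-s}$ exist. After $\omega$ is rescaled, $\{T^+\}\smile\{T^-\}=1$, and the *Green measure* $\mu=T^+\wedge T^-$ is an invariant probability measure. If $\alpha$ is the harmonic form in $\{T^+\}$ and $\alpha_n=D^{-n}f^{n*}\alpha$, then $\alpha_n\to T^+$ and $\alpha_n\wedge T^-\to\mu$.
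* **(G2)** $T^-$ is the only positive closed current in its class [DS2, Theorem 4.3.1].
* **(G3)** $h_\mu(f)=h_{\rm top}(f)=\log D$ ([Gr], [Yo], [DS2, Theorem 4.4.2]).

A positive current of bidimension $(m,m)$ is *woven* if it is an integral $\int g_*[Z]\,d\sigma$ over a measurable family of holomorphic maps $g$ defined on connected $m$-dimensional complex manifolds $Z$. We call these maps, or their images, *pieces*. The current is *laminar* if the pieces can be chosen to be submanifolds, any two of which meet in a set that is open in both (possibly empty).

**Theorem A** ([DD, Theorem 1.1]). *The currents $T^\pm$ are woven. If $T^+$ (resp. $T^-$) has bidegree $(1,1)$, it is laminar.*

**Theorem B** ([DD, Theorem 1.2]). *The measure $\mu$ is the unique invariant probability measure of maximal entropy.*

### Previous proofs

Such results go back to Bedford–Lyubich–Smillie [BLS] for Hénon maps and to Cantat [Ca] for projective surfaces. Dinh [Di] obtained the woven structure on projective manifolds.

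De Thélin and Dinh deduce Theorem A from a curvature criterion, which is the main theorem of the separate paper [DT1]. They also use the cohomology ring of a projective bundle and the equidistribution of the diagonal towards $T^+\otimes T^-$.

I know of two proofs of Theorem B. Both start from De Thélin's theorem [DT2] that ergodic measures of maximal entropy are hyperbolic.

* The proof in [DD] then uses Pesin's unstable manifolds, the entropy formula for partitions subordinate to them, and Newhouse's volume growth theorem. It also needs equidistribution theorems for local currents and the analysis of conditional measures from [BLS].
* The recent proof of Luo and Zhou ([LZ1, Corollary 1.5], extended in [LZ2]) uses Ben Ovadia's symbolic coding [BO], Buzzi's injective coding [Bu], the theory of countable Markov shifts, and the bound on periodic points from [DNV]. It also gives the equidistribution of periodic points, which we do not address.

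### What is new

The theorems are known, and the contribution is the two proofs. Apart from (G1)–(G3), they use only textbook results.

Theorem B comes from a direct estimate of the topological pressure (Section 2). The only additional fact from ergodic theory is the easy half of the variational principle. The key observation is that Birkhoff sums have uniformly bounded gradient for the Kähler metrics $\sum_{j\le n}\lambda^jf^j_*\omega$, where $\lambda>1$. This lets us follow weighted volumes in cohomology, although the weighted forms are not closed.

For Theorem A we do not quote the criterion of [DT1]. We prove it by counting critical points of index $0$ and $1$ (Section 3), and apply it to the graphs of the iterates (Section 4). The limit of these graphs never has to be identified.

Several ideas are borrowed. The volume bound for entropy is Gromov's [Gr], and Briend and Duval [BD] used a version of it to prove uniqueness for endomorphisms of $\mathbb P^k$. Deducing uniqueness from differentiability of the pressure is due to Ruelle [Ru]. The use of distance functions follows Chern–Lashof [CL] and Andreotti–Frankel [AF]. Section 4 keeps three ideas from [DD]: lifting to a projective bundle, slicing in $X\times X$, and using $T\wedge T=0$. The last was also found by Dujardin.

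We will twice use **Lelong's inequality** [Ch, §15]. An analytic subset of pure dimension $m$ of a Euclidean ball of radius $\rho$, passing through the centre, has volume at least $\pi^m\rho^{2m}/m!$, whatever the ambient dimension. We write $\beta$ for the Euclidean Kähler form.

## 2. Uniqueness of the measure of maximal entropy

Put
$$S_n\phi=\sum_{j=0}^{n-1}\phi\circ f^j,\qquad \omega_j=f^{j*}\omega,\qquad W_n=\omega_0+\dots+\omega_n .$$
The pressure of a continuous real function $\phi$ is
$$P(\phi)=\lim_{\varepsilon\to0}\limsup_{n\to\infty}\frac1n\log\sup_E\sum_{x\in E}e^{S_n\phi(x)},$$
where $E$ runs over the $(n,\varepsilon)$-separated sets. Every invariant probability measure $\nu$ satisfies $h_\nu(f)+\int\phi\,d\nu\le P(\phi)$ [Wa, Theorem 9.10].

**Proposition 1.** *If $\phi$ is a smooth real function with $\int\phi\,d\mu=-3$, then $P(t\phi)<\log D$ for all small $t>0$.*

**Proof of Theorem B.** Let $\nu\ne\mu$ be an invariant probability measure. Choose a smooth $\phi$ with $\int\phi\,d\mu=-3$ and $\int\phi\,d\nu=0$. For small $t>0$ we get $h_\nu(f)\le P(t\phi)<\log D=h_\mu(f)$. ∎

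The rest of this section proves Proposition 1. We fix $\phi$ as in its statement.

For a form or current $B$ that need not be closed, let $\{B\}$ be the class of its harmonic part. Thus $\{B\}\smile\{\eta\}=\langle B,\eta\rangle$ for every $\omega$-harmonic form $\eta$. Compactness turns (G2) into an inequality.

**Lemma 2.** *Let $\Phi$ be a smooth $(s,s)$-form and let $\varepsilon>0$. There is a constant $K$ such that every smooth positive $(k-s,k-s)$-form $A$ satisfies, with $y=\langle A,\alpha\rangle$,*
$$|\langle A-yT^-,\Phi\rangle|\le\varepsilon\|A\|+K\big|\{A\}-y\{T^-\}\big|+K\|dA\|_{L^1}.$$

*Proof.* Otherwise there is a counterexample of mass $1$ for each $K=1,2,\dots$. The left sides are bounded. So a subsequence converges to a positive closed current $A$ of mass $1$ with $\{A\}=y\{T^-\}$ and $|\langle A-yT^-,\Phi\rangle|\ge\varepsilon$. Comparing masses gives $y>0$, and this contradicts (G2). ∎

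The next lemma is the main estimate.

**Lemma 3.** *For every small $t>0$ there is a constant $C_t$ such that*
$$\int_Xe^{tS_n\phi}\,R\wedge W_n^s\le C_t\,\|R\|\,(1-t/2)^nD^n$$
*for all $n\ge0$ and all smooth positive closed $(k-s,k-s)$-forms $R$.*

*Proof.* Fix $\lambda>1$ with $\lambda^s\delta<D$. Let $0<t\le1$, let $N$ be an integer to be chosen in Step 3, and put $\psi=\phi\circ f^{-N}$. The constants denoted by $C$, and those implicit in $O(\cdot)$, are independent of $N,t,n,R$.

For $n\ge N$ define
$$\Omega_n=\sum_{j=0}^n\lambda^jf^j_*\omega,\qquad u_n=\sum_{j=N+1}^n\phi\circ f^{-j},\qquad A_n=D^{-n}e^{tu_n}f^n_*R,\qquad m_n=\int_XA_n\wedge\Omega_n^s .$$
Then
$$\Omega_{n+1}=\omega+\lambda f_*\Omega_n,\qquad A_{n+1}=D^{-1}f_*(e^{t\psi}A_n).\tag{1}$$
We have $u_n\circ f^n=S_{n-N}\phi$ and $f^{n*}\Omega_n\ge W_n$. So the integral in the lemma is at most $e^{N\|\phi\|_\infty}D^nm_n$. The finitely many $n<N$ only affect the constant. It therefore suffices to show that $m_n\le C_t\|R\|(1-t/2)^n$.

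**Step 1: the forms are almost closed.** Consider the form of mixed degree
$$B_n=A_n\wedge e^{\Omega_n}=\sum_{p=0}^s\frac1{p!}A_n\wedge\Omega_n^p .$$
It satisfies $dB_n=t\,du_n\wedge B_n$. Pointwise norms of forms decrease when the metric increases. Since $\Omega_n\ge\lambda^jf^j_*\omega$ for $j\le n$,
$$|du_n|_{\Omega_n}\le\sum_{j>N}\lambda^{-j/2}\|d\phi\|_\infty\le C\lambda^{-N/2}.$$
Since $\Omega_n\ge\omega$, we also have $|\eta|_{\Omega_n}\le\|\eta\|_\infty$ for every test form $\eta$. Here and below, $L^1$ and sup norms refer to $\omega$.

The coefficients of a positive form in a unitary frame are bounded by a dimensional constant times its trace. Hence, pointwise,
$$|A_n\wedge\Theta|\le C\,|\Theta|_{\Omega_n}\,A_n\wedge\Omega_n^s$$
for every $2s$-form $\Theta$. Taking $\Theta=\Omega_n^p\wedge\eta$ and $\Theta=du_n\wedge\Omega_n^p\wedge\eta$ gives
$$\|B_n\|_{L^1}\le Cm_n,\qquad\|dB_n\|_{L^1}\le Ct\lambda^{-N/2}m_n.\tag{2}$$

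**Step 2: a recursion in cohomology.** Put
$$v_n=\{B_n\}\in H:=\bigoplus_{p=0}^sH^{k-s+p,\,k-s+p}(X,\mathbb R).$$
The top-degree component of $v_n$ is $m_n/s!$. With (2), this gives $C^{-1}m_n\le|v_n|\le Cm_n$.

Define a linear operator $L$, both on forms and on $H$, by
$$LB=D^{-1}\lambda^p\,e^\omega\wedge f_*B\qquad\text{for $B$ of bidegree }(k-s+p,k-s+p).$$
By (1), $B_{n+1}=L(e^{t\psi}B_n)$.

Let $\eta$ run through a basis of harmonic forms. The transpose of $L$ sends $\eta$ to a closed form, which we write as $\eta'+d\xi$ with $\eta'$ harmonic. For any $B$ we then have $(\{LB\}-L\{B\})\smile\{\eta\}=\langle B,d\xi\rangle$. Hence $|\{LB\}-L\{B\}|\le C\|dB\|_{L^1}$. Since $|e^{t\psi}-1|\le Ct$, (2) gives
$$v_{n+1}=Lv_n+O(tm_n).$$

On $H$, the operator $L$ is block triangular with diagonal blocks $D^{-1}\lambda^pf_*$. By the choice of $\lambda$, it has $1$ as a simple eigenvalue, and all its other eigenvalues have modulus less than $1$.

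Write $v^0$ for the component of $v\in H$ with $p=0$. The linear form $y(v)=v^0\smile\{T^+\}$ is $L$-invariant. The fixed vector $w$ of $L$ can be normalized by $w^0=\{T^-\}$, so that $y(w)=1$. For a suitable norm, $L$ contracts $\ker y$ by a factor $\theta<1$.

Write $v_n=y_nw+z_n$ with $z_n\in\ker y$. Then $y_n=\langle A_n,\alpha\rangle$ and $z_n^0=\{A_n\}-y_n\{T^-\}$. Moreover,
$$m_n\le C(|y_n|+|z_n|),\qquad|z_{n+1}|\le\theta|z_n|+Ct(|y_n|+|z_n|).\tag{3}$$

**Step 3: the leading coordinate.** By (1), $y_{n+1}=\langle A_n,e^{t\psi}\alpha_1\rangle$. The form $\alpha_1-\alpha$ is exact, so (2) gives
$$y_{n+1}=y_n+t\langle A_n,\psi\alpha_1\rangle+O\big((t\lambda^{-N/2}+t^2)m_n\big).$$
By $f_*T^-=DT^-$ and (G1),
$$c_N:=\langle T^-,\psi\alpha_1\rangle=\langle T^-,\phi\,\alpha_{N+1}\rangle\longrightarrow\int\phi\,d\mu=-3\qquad(N\to\infty).$$
Apply Lemma 2 to $A_n$ with $\Phi=\psi\alpha_1$ and $\varepsilon=\lambda^{-N/2}$. With (2) and (3), we obtain
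$$|y_{n+1}-(1+tc_N)y_n|\le t\,(C\lambda^{-N/2}+K_Nt)(|y_n|+|z_n|)+K_Nt|z_n|,$$
where $K_N$ is independent of $t,n,R$.

Now fix $N$ so that $c_N\le-2$ and $C\lambda^{-N/2}\le\frac12$. When $K_Nt\le\frac12$ and $1+tc_N\ge0$, we get
$$|y_{n+1}|\le(1-t)|y_n|+(K_N+1)\,t\,|z_n|.\tag{4}$$

Put $F_n=|y_n|+\sqrt t\,|z_n|$. By (3) and (4), for all small $t$,
$$F_{n+1}\le(1-t+Ct^{3/2})|y_n|+\big(\theta+Ct+(K_N+1)\sqrt t\big)\sqrt t\,|z_n|\le(1-t/2)F_n .$$
Finally, $m_n\le Ct^{-1/2}F_n$ and $F_N\le Cm_N$, while $m_N$ is at most $\|R\|$ times a constant depending on $N$. This proves the required bound on $m_n$. ∎

**Proof of Proposition 1.** Put $\Lambda=(1-t/2)D$. Take $t$ so small that Lemma 3 applies and $e^{t\|\phi\|_\infty}\delta\le\Lambda$. We first show that
$$\int_Xe^{tS_n\phi}\,W_n^k\le C_t'(n+1)^k\Lambda^n.\tag{5}$$

Expand $W_n^k$ into $(n+1)^k$ products $\omega_{j_1}\wedge\dots\wedge\omega_{j_k}$. Consider one of them, ordered so that $j_1\le\dots\le j_k$. Put $a=j_{k-s}$ and $R_i=f^{j_i}_*(\omega_{j_1}\wedge\dots\wedge\omega_{j_i})$. Then
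$$R_1=\omega,\qquad R_{i+1}=\omega\wedge f_*^{\,j_{i+1}-j_i}R_i .$$
For $i<k-s$, the operator $f^j_*$ has norm $O(\delta^j)$ on $H^{i,i}$. The mass of a positive closed form depends only on its class, so $\|R_{k-s}\|\le C\delta^a$.

Push the product forward by $f^a$. Each of its last $s$ factors becomes at most $W_{n-a}$. By Lemma 3, its contribution to (5) is at most
$$e^{ta\|\phi\|_\infty}\int_Xe^{tS_{n-a}\phi}R_{k-s}\wedge W_{n-a}^s\le CC_t\,(e^{t\|\phi\|_\infty}\delta)^a\Lambda^{n-a}\le CC_t\Lambda^n .$$
This proves (5).

We finish with Gromov's argument. Given $\varepsilon>0$, there is $\rho>0$ such that every point of $X$ is the centre of a holomorphic chart $\zeta$ onto the ball of radius $\rho$, with $\zeta^*\beta\le\omega$ and with domain of diameter less than $\varepsilon/2$. For $x\in X$, let $(U_j,\zeta_j)$ be such a chart at $f^j(x)$, and put $U(x)=\bigcap_{j=0}^nf^{-j}(U_j)$.

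The map $(\zeta_j\circ f^j)_{0\le j\le n}$ embeds $U(x)$ as a closed submanifold, through the origin, of a product of balls of radius $\rho$. Lelong's inequality gives
$$\int_{U(x)}W_n^k\ge\pi^k\rho^{2k}.$$
If $E$ is $(n,\varepsilon)$-separated, the sets $U(x)$, $x\in E$, are disjoint. On each of them $S_n\phi$ varies by at most $n\varepsilon\operatorname{Lip}\phi$. So (5) yields
$$\pi^k\rho^{2k}\sum_{x\in E}e^{tS_n\phi(x)}\le e^{tn\varepsilon\operatorname{Lip}\phi}\,C_t'(n+1)^k\Lambda^n .$$
Let $n\to\infty$ and then $\varepsilon\to0$. We get $P(t\phi)\le\log\Lambda<\log D$. ∎

## 3. Woven limits by Morse theory

Let $M$ be a closed complex submanifold of pure dimension $m$ in an open set $U\subset\mathbb C^q$, with $0<m<q$. Its Gauss map is $x\mapsto\bigwedge^mT_xM\in\mathbb P(\bigwedge^m\mathbb C^q)$. Let $\gamma$ be the pull-back by this map of the Fubini–Study form $\omega_{\rm FS}=\frac i2\partial\bar\partial\log|\cdot|^2$, and put
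$$V(M)=\int_M(\beta+\gamma)^m .$$

Let $M(r)$ be the set of $x\in M$ such that $\overline{\mathbb B}(x,3r)\subset U$ and the connected component of $x$ in $M\cap\mathbb B(x,r)$ has volume greater than $1$. This set is open in $M$.

**Lemma 4.** *For $0<r\le1$ we have $\operatorname{vol}M(r)\le Cr^2V(M)$, where $C$ depends only on $q$.*

*Proof.* Assume $V(M)<\infty$. For almost every $a\in\mathbb C^q$, the function $h_a(x)=|x-a|^2$ is a Morse function on $M$ [Mi, §6]. Let $n_0(a)$ be the number of its local minima in $M(r)\cap\mathbb B(a,r)$. Let $n_1(a)$ be the number of its critical points of index $1$ in $M\cap\mathbb B(a,2r)$. We claim that
$$n_0(a)\le\operatorname{vol}\big(M\cap\mathbb B(a,2r)\big)+n_1(a).\tag{6}$$

We may assume $n_0(a)>0$. Then $\overline{\mathbb B}(a,2r)\subset U$, so $h_a:M\cap\mathbb B(a,2r)\to[0,4r^2)$ is proper and has finitely many critical points. In each connected component, the number of local minima is at most one plus the number of critical points of index $1$ [Mi, §3]. Each minimum counted by $n_0(a)$ lies in a component of volume greater than $1$. There are at most $\operatorname{vol}(M\cap\mathbb B(a,2r))$ such components. This proves (6).

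We now integrate (6) in $a$. A point $x$ is critical for $h_a$ exactly when $v=a-x$ is normal to $M$ at $x$. On the normal bundle, the map $(x,v)\mapsto x+v$ has Jacobian
$$J=\det\big(\tfrac12\operatorname{Hess}_xh_{x+v}\big).$$

Near $x$, write $M$ as the graph $z\mapsto x+z+\frac12\mathrm{II}(z,z)+O(|z|^3)$ over $T_xM$. The second fundamental form $\mathrm{II}$ is symmetric and complex bilinear. In a suitable unitary basis $(e_i)$ of $T_xM$, we have $\langle\mathrm{II}(z,z),v\rangle=\sum\kappa_iz_i^2$ with $\kappa_i\ge0$. Then
$$h_{x+v}=|v|^2+|z|^2-\operatorname{Re}\sum\kappa_iz_i^2+O(|z|^3).$$
So half the Hessian has eigenvalues $1\pm\kappa_i$, and $J=\prod(1-\kappa_i^2)$.

At $x$, the form $\gamma$ corresponds to the Hermitian form $\sum_i|\mathrm{II}(z,e_i)|^2$. By Cauchy–Schwarz,
$$\sum\kappa_i^2|z_i|^2=\sum|\langle\mathrm{II}(z,e_i),v\rangle|^2\le|v|^2\sum|\mathrm{II}(z,e_i)|^2 .$$
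Define $\tau\ge0$ on $M$ by $(\beta+4r^2\gamma)^m=(1+\tau)\beta^m$. Then $\int_M\tau\le Cr^2V(M)$. For $|v|<2r$, taking determinants and then expanding the products gives
$$\prod(1+\kappa_i^2)\le1+\tau(x),\qquad J\ge1-\tau(x).$$

This has two consequences. If $\tau(x)<1$, then all $\kappa_i<1$, so $x$ is a local minimum of $h_{x+v}$. If $x$ is nondegenerate of index $1$, then $J<0$, so $|J|\le\tau(x)$.

Let $b$ be the volume of the unit ball of $\mathbb C^{q-m}$. The change of variables formula now gives
$$\int n_0(a)\,da\ge b\,r^{2(q-m)}\int_{M(r)}(1-\tau),\qquad\int n_1(a)\,da\le b\,(2r)^{2(q-m)}\int_M\tau .$$
By Fubini's theorem, the remaining term of (6) has integral at most $Cr^{2q}\operatorname{vol}M$. Dividing by $b\,r^{2(q-m)}$, we obtain
$$\operatorname{vol}M(r)\le Cr^{2m}\operatorname{vol}M+C\int_M\tau\le Cr^2V(M).\qquad∎$$

A countable sum of woven currents with locally finite total mass is woven. So is the product of a woven current with a continuous function $\chi\ge0$, because $\chi=\int_0^\infty\mathbf 1_{\{\chi>c\}}\,dc$ and an open subset of a piece is a countable disjoint union of pieces. By partitions of unity, being woven is therefore a local property.

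We can now prove the criterion of [DT1].

**Proposition 5.** *Let $M_n$ be closed complex submanifolds of $U$ of pure dimension $m$, and let $c_n>0$. If $V(M_n)=O(c_n)$ and $c_n^{-1}[M_n]\to T$, then $T$ is woven.*

*Proof.* We work in an open cube $Q_0\Subset U$. After a generic small translation of $Q_0$, the current $T$ has no mass on the boundaries of its dyadic subcubes.

For an open dyadic subcube $Q$, call a connected component of $M_n\cap Q$ *small* if its volume is at most $1$. Put $T_{n,Q}=c_n^{-1}\sum[Z]$, summed over the small components $Z$ of $M_n\cap Q$ that are not contained in a small component belonging to a larger cube. After a diagonal extraction, $T_{n,Q}$ converges in $Q$ to a current $T_Q$, for every $Q$. Extend $T_Q$ by zero. Then $0\le T_Q\le T$.

Let $O_i$ be the union of the open cubes of generation $i$, and let $r_i$ be their diameter. On $O_i$, the current
$$c_n^{-1}[M_n]-\sum_{\operatorname{gen}Q\le i}T_{n,Q}$$
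is $c_n^{-1}$ times integration over the components of generation $i$ that are not small. For large $i$, these lie in $M_n(r_i)$. By Lemma 4, the current has mass $O(r_i^2)$ on $O_i$, uniformly in $n$. This bound passes to the limit. Since neither $T$ nor any $T_Q$ has mass on $Q_0\setminus O_i$, we conclude that $T=\sum_QT_Q$ on $Q_0$.

It remains to see that each $T_Q$ is woven. Let $\mathcal Z$ be the set of effective analytic $m$-cycles in $Q$ of volume at most $1$, including $0$. By Bishop's theorem [Ch, §16], $\mathcal Z$ is compact and metrizable in the weak topology of currents.

Write $T_{n,Q}=\int[Z]\,d\sigma_n(Z)$, where $\sigma_n$ is a discrete measure on the locally compact space $\mathcal Z\setminus\{0\}$. The volume is positive and lower semicontinuous on this space, and $\int\operatorname{vol}(Z)\,d\sigma_n$ is bounded. So the $\sigma_n$ are uniformly bounded on compact sets, and a subsequence converges vaguely to a measure $\sigma$.

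For a test form $\Phi$ on $Q$, the function $Z\mapsto\langle[Z],\Phi\rangle$ is continuous on $\mathcal Z$. It vanishes near $0$, because by Lelong's inequality cycles close to $0$ miss the support of $\Phi$. Therefore $T_Q=\int[Z]\,d\sigma(Z)$. Splitting each cycle into the regular parts of its irreducible components shows that $T_Q$ is woven. ∎

## 4. Proof of Theorem A

Replacing $f$ by $f^{-1}$ exchanges $T^+$ and $T^-$, so we treat only $T^+$.

### The graphs have a woven limit

Let $Y=X\times X$, with projections $p_1,p_2$, and let $\Gamma_n\subset Y$ be the graph of $f^n$. Let $\pi:\widehat Y=\mathbb P(\bigwedge^kTY)\to Y$ be the bundle of lines in $\bigwedge^kTY$. Choose a Chern form $\Theta$ of $\mathcal O(1)$ that is positive on the fibres. For a large constant $c$, the form
$$\widehat\omega=\Theta+c\,\pi^*(p_1^*\omega+p_2^*\omega)$$
is Kähler.

The tangent spaces of $\Gamma_n$ define a map $G_n:X\to\widehat Y$. It pulls the tautological line bundle back to $\bigwedge^kTX$, so $G_n^*\mathcal O(1)\simeq K_X$. Hence
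$$\int_XG_n^*\widehat\omega^k=\big(c_1(K_X)+c\{\omega\}+c\,f^{n*}\{\omega\}\big)^k=O(D^n),$$
because $(f^{n*}\{\omega\})^p=f^{n*}\{\omega^p\}=O(D^n)$ for every $p$.

Let $U$ be a relatively compact open subset of a chart of $Y$. Over $U$, the bundle $\widehat Y$ is a product and $\beta+\omega_{\rm FS}\le C\widehat\omega$. Thus $V(\Gamma_n\cap U)=O(D^n)$. In particular, a subsequence of $D^{-n}[\Gamma_n]$ converges to a current $\Gamma_\infty$, which is woven by Proposition 5.

### Slicing

Since $p_{1*}([\Gamma_n]\wedge p_2^*\omega^s)=f^{n*}\omega^s$, we have
$$T^+=p_{1*}(\Gamma_\infty\wedge p_2^*\omega^s).\tag{7}$$

Near any point, $\omega$ is a combination, with smooth positive coefficients, of forms $i\,d\ell\wedge d\bar\ell$ with $\ell$ linear. Indeed, choose coordinates in which $\omega=\beta$ at that point. The forms given by $\ell=z_a,\ z_a\pm z_b,\ z_a\pm iz_b$ span the real $(1,1)$-forms, and their sum is a positive multiple of $\beta$.

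By a partition of unity, $p_2^*\omega^s$ is therefore a finite sum of forms $h\,\ell^*(\mathrm{Leb})$. Here $\ell$ is a holomorphic map from an open subset of $Y$ to $\mathbb C^s$, the function $h\ge0$ is smooth with compact support in that subset, and $\mathrm{Leb}$ is the Euclidean volume form.

For a piece $Z$ of $\Gamma_\infty$, the theorems of Sard and Fubini give
$$[Z]\wedge h\,\ell^*(\mathrm{Leb})=\int_{\mathbb C^s}h\,[Z\cap\ell^{-1}(b)]\,db,$$
and almost every slice is empty or a manifold of dimension $k-s$. So $\Gamma_\infty\wedge p_2^*\omega^s$ is woven. Composing its pieces with $p_1$ and using (7), we see that $T^+$ is woven.

### Laminarity in bidegree $(1,1)$

Suppose $s=1$, and write $T=T^+$. We have $\alpha_1=\alpha+dd^cv$ for a smooth function $v$. By (G1),
$$T=\alpha+dd^c\sum_{j\ge0}D^{-j}v\circ f^j .$$
So $T$ has continuous local potentials, and $T\wedge T$ is a well-defined positive closed current. Its class $\{T\}^2$ is multiplied by $D^2$ under $f^*$. Since $D^2$ is not an eigenvalue, this class vanishes. Hence $T\wedge T=0$.

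We first cut the pieces of $T$ into graphs. By a partition of unity, we may assume that each piece lies in one of finitely many charts. For a piece with nonzero current, the projection to some coordinate hyperplane is a local biholomorphism outside a proper analytic subset. Its maximal inverse branches over open dyadic cubes of side at most $1$ partition the piece, up to a null set.

Thus $T=\int[Z]\,d\sigma(Z)$, where each $Z$ is a holomorphic graph over a dyadic cube. With locally uniform convergence, such graphs form a countable disjoint union of separable metric spaces. We keep only the graphs in the support of $\sigma$.

Say that $Z$ and $Z'$ *cross* at a common point if their germs there are different. We must show that no two pieces cross. By Hurwitz's theorem, crossing is an open condition on pairs of hypersurface graphs. So it suffices to show that the crossing pairs form a $\sigma\otimes\sigma$-null set.

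Take a coordinate ball on which $T=dd^cu$ with $u$ continuous. Let $\chi\ge0$ be a test function in this ball, and let $\rho_\varepsilon$ be radial mollifiers. Put
$$I_\varepsilon(Z,Z')=\int_Z\chi\,([Z']*\rho_\varepsilon)\wedge\omega^{k-2}\ge0 .$$
Since $u*\rho_\varepsilon\to u$ locally uniformly,
$$\iint I_\varepsilon\,d\sigma\,d\sigma=\langle T\wedge dd^c(u*\rho_\varepsilon),\chi\omega^{k-2}\rangle\longrightarrow\langle T\wedge T,\chi\omega^{k-2}\rangle=0 .$$

Suppose that $Z$ and $Z'$ cross at a point where $\chi>0$, and let $F$ be a local defining function of $Z'$ there. Near this point, $[Z']*\rho_\varepsilon=dd^c(\log|F|*\rho_\varepsilon)$. These potentials decrease to $\log|F|$, so the restrictions of these forms to $Z$ converge to the nonzero divisor of $F|_Z$. Hence $\liminf_{\varepsilon\to0}I_\varepsilon(Z,Z')>0$.

By Fatou's lemma, such pairs form a null set. Finitely many sets $\{\chi>0\}$ cover $X$, so $T$ is laminar. ∎

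## References

* [AF] A. Andreotti, T. Frankel, *The Lefschetz theorem on hyperplane sections*, Ann. of Math. 69 (1959).
* [BD] J.-Y. Briend, J. Duval, *Deux caractérisations de la mesure d'équilibre d'un endomorphisme de $\mathbb P^k(\mathbb C)$*, Publ. Math. IHÉS 93 (2001).
* [BLS] E. Bedford, M. Lyubich, J. Smillie, *Polynomial diffeomorphisms of $\mathbb C^2$. IV: The measure of maximal entropy and laminar currents*, Invent. Math. 112 (1993).
* [BO] S. Ben Ovadia, *Symbolic dynamics for non-uniformly hyperbolic diffeomorphisms of compact smooth manifolds*, J. Mod. Dyn. 13 (2018).
* [Bu] J. Buzzi, *The degree of Bowen factors and injective codings of diffeomorphisms*, J. Mod. Dyn. 16 (2020).
* [Ca] S. Cantat, *Dynamique des automorphismes des surfaces K3*, Acta Math. 187 (2001).
* [Ch] E. M. Chirka, *Complex Analytic Sets*, Kluwer, 1989.
* [CL] S.-S. Chern, R. Lashof, *On the total curvature of immersed manifolds*, Amer. J. Math. 79 (1957).
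* [DD] H. De Thélin, T.-C. Dinh, *Dynamics of automorphisms on compact Kähler manifolds*, Adv. Math. 229 (2012); arXiv:1009.5796.
* [Di] T.-C. Dinh, *Suites d'applications méromorphes multivaluées et courants laminaires*, J. Geom. Anal. 15 (2005).
* [DNV] T.-C. Dinh, V.-A. Nguyên, D.-V. Vu, *Super-potentials, densities of currents and number of periodic points for holomorphic maps*, Adv. Math. 331 (2018).
* [DS1] T.-C. Dinh, N. Sibony, *Green currents for holomorphic automorphisms of compact Kähler manifolds*, J. Amer. Math. Soc. 18 (2005).
* [DS2] T.-C. Dinh, N. Sibony, *Super-potentials for currents on compact Kähler manifolds and dynamics of automorphisms*, J. Algebraic Geom. 19 (2010).
* [DT1] H. De Thélin, *Un critère de laminarité locale en dimension quelconque*, Amer. J. Math. 130 (2008); arXiv:math/0512028.
* [DT2] H. De Thélin, *Sur les exposants de Lyapounov des applications méromorphes*, Invent. Math. 172 (2008).
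* [Gr] M. Gromov, *On the entropy of holomorphic maps*, Enseign. Math. 49 (2003).
* [LZ1] M. Luo, Q. Zhou, *Equidistribution of saddle periodic points for automorphisms on compact Kähler manifolds*, arXiv:2609.30204.
* [LZ2] M. Luo, Q. Zhou, *Measures of maximal entropy for meromorphic maps on compact Kähler manifolds*, arXiv:2610.28617.
* [Mi] J. Milnor, *Morse Theory*, Princeton University Press, 1963.
* [Ru] D. Ruelle, *Thermodynamic Formalism*, Addison-Wesley, 1978.
* [Wa] P. Walters, *An Introduction to Ergodic Theory*, Springer, 1982.
* [Yo] Y. Yomdin, *Volume growth and entropy*, Israel J. Math. 57 (1987).
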